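\documentclass{amsart}
\usepackage{amssymb}
\title[Sharp Averaging in the Reduced $C^{\ast}$-Algebras of Coxeter Groups]{Sharp Averaging and Haagerup Inequalities in the Reduced $C^{\ast}$-Algebras of Coxeter Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Pc}{\operatorname{Pc}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\la}[1]{\mathbf{l}(#1)}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\begin{document}

\begin{abstract}
To an infinite, finitely generated Coxeter group $(G,S)$ we attach an integer $D$, which is read off from the Coxeter graph. When all indecomposable factors of $G$ are infinite and non-affine, we prove the simplicity of $C^{\ast}_r(G)$ in a sharp quantitative form: an optimally chosen average of $N$ conjugations approximates the trace, on functions of $l^2$-norm one supported in the ball of radius $n$, with an error of exact order $N^{-1/2}+n^{D/2}N^{-1}$.

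The main step is the optimal Haagerup inequality, valid for every infinite finitely generated Coxeter group. For $f$ supported on elements of length $n$,
\[\|f\ast h\|_2\leq C(n+1)^{\frac{D-1}{2}}\|f\|_2\|h\|_2,\qquad h\in l^2(G),\]
and for every $n$ this is best possible up to the value of $C$. This settles a conjecture of Fendler: the exponent he proposed, in terms of the virtual cohomological dimension, is always admissible, but in general it is not optimal.
\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a discrete group with identity $\e$, and let $\lambda$ be its left regular representation on $l^2(G)$. The convolution operators $\lambda(f)$, with $f$ finitely supported, generate the reduced $C^{\ast}$-algebra $C^{\ast}_r(G)$, on which $\lambda(f)\mapsto f(\e)$ defines a trace. Powers~\cite{Po} proved for the free group of rank two that every element of this algebra can be brought close to its trace by averaging conjugates. It follows that the algebra is simple and has no other normalised trace.

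Fendler~\cite{Fe} proved simplicity and uniqueness of the trace for indecomposable Coxeter groups whose canonical bilinear form is indefinite and non-degenerate. Cornulier~\cite{Co} removed the last hypothesis. Thus a finitely generated Coxeter group has a simple reduced $C^{\ast}$-algebra exactly if all its indecomposable factors are infinite and non-affine. These algebras are now known even to be selfless, see \cite{AGKP}, \cite{Oz}, \cite{Vi}.

The purpose of this paper is to determine the exact rate of the averaging behind the simplicity theorem. Let $(G,S)$ be a Coxeter system with $S$ finite and $G$ infinite. For an indecomposable Coxeter group $P$ put
\[
\delta(P)=\begin{cases}0&\text{if $P$ is finite,}\\ \operatorname{rank}P-1&\text{if $P$ is affine,}\\ 3&\text{otherwise.}\end{cases}
\]
The infinite dihedral group counts as affine. Define
\[
D=\max_{J\subset S}\ \sum_{P}\delta(P),
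\]
where $P$ runs through the indecomposable factors of the subgroup $G_J$ generated by $J$. Whenever $C^{\ast}_r(G)$ is simple we shall show (Theorem~\ref{thm:av}) that
\[
\inf_{v_1,\ldots,v_N\in G}\ \sup_f\Big\|\frac1N\sum_{j=1}^N\lambda(v_j)\lambda(f)\lambda(v_j)^{\ast}-f(\e)\Big\|\ \asymp\ \frac1{\sqrt N}+\frac{n^{D/2}}{N}
\]
uniformly in $n,N\geq1$. Here $f$ ranges over the functions with $\|f\|_2\leq 1$ supported on elements of length at most $n$. Moreover, the Sobolev space $H^s(G)$ is a simple algebra with a unique tracial state precisely for $s>D/2$.

Almost all of the work goes into a sharp form of the other theorem of \cite{Fe}. There it is shown, for every finitely generated Coxeter group, that
\begin{equation}\label{eq:fendler}
\|\lambda(f)\|\leq C(n+1)^{\frac32\Lambda}\|f\|_2
\end{equation}
for $f$ supported on elements of length $n$, where $\Lambda$ is the number of trees in a certain product of trees. It is conjectured there that the best value of $\Lambda$ is the virtual cohomological dimension $\operatorname{vcd}G$. We prove (Theorems~\ref{thm:upper} and~\ref{thm:lower}), for every infinite $G$, that the best constant in $\|\lambda(f)\|\leq C_n\|f\|_2$ satisfies
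\[
C_n\asymp(n+1)^{\frac{D-1}2}.
\]
Hence \eqref{eq:fendler} does hold with $\operatorname{vcd}G$ in the place of $\Lambda$, but the least admissible integer is $\lceil (D-1)/3\rceil$. As an example take the non-hyperbolic group pictured in \cite{Fe}, whose graph is a triangle with labels $3$ together with a pendant edge labelled $\infty$. The exponent in \eqref{eq:fendler} is at least $6$, whereas $D=3$ and the true exponent is $1$.

The true exponent was known for virtually abelian groups, and for non-elementary Gromov hyperbolic groups. In the latter case the upper bound is due to Haagerup~\cite{Ha}, Jolissaint~\cite{Jo} and de~la~Harpe~\cite{H88}, and its optimality in general to Nica~\cite{Ni}. Products of trees are treated in \cite{RRS}. Chatterji and Ruane~\cite{CR} gave another proof of a polynomial bound for all Coxeter groups, with a degree depending on the dimension of a cube complex. To our knowledge the exponent had not been determined for general Coxeter groups.

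As in \cite{RRS}, \cite{La}, \cite{CR}, \cite{BM} and \cite{Sa}, we estimate a convolution by assigning a centre to each triangle in $G$. Merely counting the possible centres loses too much. We attach weights to them instead, in such a way that at each scale the contributions come from pairwise commuting parabolic subgroups. Our main geometric tool is the grid lemma of Caprace and Przytycki. The geometry is related to the relatively hierarchically hyperbolic structure found by Cashen, Chu and Tao~\cite{CCT}, which we do not use.

Throughout, the symbols $\lesssim$, $\asymp$, $O(1)$ and the word ``bounded'' refer to constants which depend only on $(G,S)$.

\section{Mirrors}
In this section we fix notation and collect the known facts we need. General references are \cite{Bo} and \cite{Da}.

We call the elements of $G$ chambers, and put $d(x,y)=\la{x^{-1}y}$, where $\mathbf l$ is the word-length. Let $T$ be the set of reflections. We identify a reflection with its mirror, which divides $G$ into two half-spaces. The set $T(x,y)$ of mirrors separating $x$ from $y$ has $d(x,y)$ elements. Two distinct mirrors \emph{cross} if their product has finite order, or equivalently if all four intersections of their half-spaces are non-empty. Otherwise they are \emph{disjoint}. If two distinct reflections commute, then each preserves both half-spaces of the other.

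For a chamber $p$ write $t<_pt'$ if the half-space of $t$ containing $p$ is properly contained in that of $t'$. The sets $T(p,q)$ are downward closed for this order, and two distinct members of $T(p,q)$ are comparable exactly if they are disjoint. A \emph{chain} is a set of mirrors which is linearly ordered by some $<_p$.

As in \cite{Fe} we fix a torsion free normal subgroup $\Gamma$ of finite index, and denote by $T_1,\ldots,T_\Lambda$ its orbits on $T$ under conjugation. The product of two reflections of $T_i$ lies in $\Gamma$, so distinct mirrors of $T_i$ are disjoint.

A parabolic subgroup is a group $P=gG_Jg^{-1}$, and we call $R=gG_J$ a \emph{residue} of $P$. Residues are convex, and the mirrors which cut $R$ are exactly those in $P$. Each chamber $x$ has a nearest chamber $\pi_Rx$ in $R$, and $T(x,\pi_Rx)$ consists of the mirrors separating $x$ from $R$. We put
\[d_P(x,y)=\#\,(T(x,y)\cap P)=d(\pi_Rx,\pi_Ry).\]
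Intersections of parabolic subgroups are parabolic, and a parabolic subgroup properly contained in $P$ is a parabolic subgroup of $P$ of smaller rank. So every set $X$ has a parabolic closure $\Pc(X)$. The parabolic closure of a chain of at least two mirrors is infinite and indecomposable. By an \emph{affine subgroup} we always mean an indecomposable parabolic subgroup of affine type.

We shall use three results from the literature.
\begin{itemize}
\item[(F1)] (Deodhar, Krammer; see \cite[Lemma 2.1]{CM}.) If $G_J$ is infinite and indecomposable, then its centraliser is $G_{J^\perp}$, where $J^\perp$ is the set of those $s\in S\setminus J$ which commute with $J$.
\item[(F2)] (Fu \cite{Fu}; for $k=0$ due to Brink and Howlett.) For each $k$, only finitely many mirrors have at most $k$ predecessors for $<_{\e}$.
\item[(F3)] (The grid lemma of Caprace and Przytycki \cite[Lemma 2.8]{CM}.) There is a constant $\nu$ with the following property. Let $X,Y$ be finite chains of at least $2\nu+2$ mirrors each, such that every mirror of $X$ crosses every mirror of $Y$. Let $X^\circ$ be $X$ without its first $\nu$ and its last $\nu$ members. Then $\Pc(X)=\Pc(Y)$ is an affine subgroup, or $\Pc(X^\circ)$ commutes with $\Pc(Y)$.
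\end{itemize}
By (F1) and induction, pairwise commuting infinite indecomposable parabolic subgroups $P_1,\ldots,P_k$ are simultaneously conjugate to the factors of some $G_J$. Therefore
\begin{equation}\label{eq:D}
\delta(P_1)+\ldots+\delta(P_k)\leq D .
\end{equation}

\begin{lem}\label{lem:aff}
There is a constant $\kappa$ such that the following hold for every affine subgroup $A$ and every residue $R$ of $A$.
\begin{itemize}
\item[(a)] A parabolic subgroup which contains two disjoint mirrors of $A$ contains $A$. This applies if it contains more than $\Lambda$ mirrors of $A$. No other affine subgroup contains $A$.
\item[(b)] If a mirror $t\notin A$ does not commute with $A$, and separates both $x$ and $y$ from $R$, then $d_A(x,y)\leq\kappa$.
\item[(c)] Let $p,m$ be chambers, $\mu\geq1$ and $k\in\ZZ$. The number of $u\in A$ with $d_A(m,um)\leq\mu$ is $\lesssim\mu^{\delta(A)}$. The number of those which also satisfy $d_A(p,um)=k$ is $\lesssim\mu^{\delta(A)-1}$.
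\end{itemize}
\end{lem}
\begin{proof}
Assertion (a) holds because the proper parabolic subgroups of $A$ are finite.

For (b) we may assume $A=G_I$. Let $B$ be the canonical bilinear form, and let $\eta$ span its radical on the span of the simple roots $e_s$, $s\in I$. We take $\eta$ with positive coefficients. Then $B(e_s,\eta)$ is zero for $s\in I\cup I^\perp$ and negative for all other $s$. Since $t\notin G_{I\cup I^\perp}$, the positive root $\beta$ of $t$ has $B(\beta,\eta)\neq0$. The roots of $A$ lie on finitely many lines parallel to $\eta$, and $B(\beta,\cdot)$ is injective on each of these. If the mirror of a root $\gamma$ crosses $t$, then $B(\beta,\gamma)$ belongs to a fixed finite set, because the finite orders of elements of $G$ are bounded. So $t$ crosses at most a bounded number $\kappa$ of mirrors of $A$. A mirror of $A$ which separates $x$ from $y$ cuts both half-spaces of $t$, and hence is one of them.

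For (c) identify $R$ with the set of alcoves in a euclidean space of dimension $\delta=\delta(A)$, with a special vertex of $\pi_Rm$ as origin. The element $u$ is determined, up to boundedly many choices, by its translation part $\xi\in\ZZ^\delta$. Counting hyperplanes in each parallel class gives a fixed norm $|\cdot|$ and a point $\xi_0$ with
\[d_A(m,um)=|\xi|+O(1),\qquad d_A(p,um)=|\xi-\xi_0|+O(1).\]
This proves the first estimate. A norm has at each point a supporting functional of dual norm one. So there is a fixed $\varepsilon>0$ such that for each $\xi$ one of the $2\delta$ signed basis vectors $b$ satisfies $|\xi+sb-\xi_0|\geq|\xi-\xi_0|+\varepsilon s$ for all $s\geq0$. On a line parallel to $b$, only boundedly many lattice points with this property have $|\xi-\xi_0|=k+O(1)$. The number of lines to be considered is $\lesssim\mu^{\delta-1}$.
\end{proof}

We shall move chambers by elements of affine subgroups.
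\begin{lem}\label{lem:move}
Let $A$ be an affine subgroup with residue $R$, and let $u\in A$. Then $T(m,um)$ contains at most $2d(m,R)$ mirrors outside $A$. If $A'$ is an affine subgroup commuting with $A$, then $d_{A'}(m,um)=0$, and $u$ permutes the residues of $A'$.
\end{lem}
\begin{proof}
For the first assertion go from $m$ to $um$ through $\pi_Rm$ and $u\pi_Rm$. For the second, $u$ normalises $A'$ and is a product of reflections which preserve all half-spaces of the mirrors of $A'$.
\end{proof}

\section{Triangles}
A triangle is a triple $(x,y,z)$ of chambers. We regard its three vertices as labelled, so they may coincide as chambers. For an affine subgroup $A$ put
\[\sigma_A=\min\{d_A(x,y),\,d_A(y,z),\,d_A(x,z)\}.\]
We call $A$ \emph{large} for the triangle if $\sigma_A\geq K_0:=2\kappa+4\Lambda+1$. In this section we show that, apart from the large subgroups, a triangle looks like a tripod. The first argument is a version of Behrstock's inequality~\cite{Be}.

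\begin{lem}\label{lem:comm}
Distinct large subgroups commute. In particular there are at most $D$ of them.
\end{lem}
\begin{proof}
Assume that $A\neq A'$ are large and do not commute. Take residues $R,R'$ and a chamber $o\in R$. Two of the vertices, say $x$ and $y$, have $d_{A'}$-distance at least $K_0/2>2\Lambda$ from $o$. By (F1) and Lemma~\ref{lem:aff}(a), at most $2\Lambda$ mirrors of $A'$ lie in $A$ or commute with $A$. So some other mirror of $A'$ separates $x$ from $o$, and hence from $R$. It cuts $R'$, so Lemma~\ref{lem:aff}(b) gives $x'\in R'$ with $d_A(x,x')\leq\kappa$. In the same way we find $y'\in R'$ with $d_A(y,y')\leq\kappa$. Since $T(x',y')\subset A'$, we have $d_A(x',y')\leq\Lambda$. Thus $d_A(x,y)<K_0$, a contradiction. The last assertion follows from \eqref{eq:D}.
\end{proof}

Call a mirror \emph{bad} for a chamber $c$ if it separates $c$ from at least two vertices and belongs to no large subgroup.

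\begin{lem}\label{lem:centre}
There is a constant $K_1$ with the following property. If $c_0$ minimises $\Phi(c)=d(c,x)+d(c,y)+d(c,z)$, then at most $K_1$ mirrors are bad for $c_0$, and every large subgroup has a residue within distance $K_1$ of $c_0$.
\end{lem}
\begin{proof}
Assume that the number of bad mirrors is unbounded. After translating and relabelling we obtain triangles $(x_n,y_n,z_n)$ with $c_0=\e$ for which $\#Z_n\to\infty$. Here $Z_n$ is the set of mirrors in $T(\e,x_n)\cap T(\e,y_n)$ which belong to no large subgroup of the $n$-th triangle. We write $<$ for $<_{\e}$.

The set $Z_n$ is downward closed. Indeed, suppose that $t'<t\in Z_n$ and that $t'$ lies in a large subgroup $A$. Then $t\notin A$, and $t$ does not commute with $t'$. A residue of $A$ is cut by $t'$ but not by $t$, so $t$ separates it from $x_n$ and $y_n$. By Lemma~\ref{lem:aff}(b), $A$ is not large.

Passing to a subsequence, we may assume that $Z_n\to Z$ and $T(\e,x_n)\to Z'$ pointwise. For each $k$, the set $Z_n$ eventually contains a downward closed subset with $k$ elements, and by (F2) these subsets lie in a fixed finite set. So $Z$ is infinite. It meets some $T_i$ in an infinite chain $t_1<t_2<\ldots$. After discarding finitely many terms, all tails of this chain have the same parabolic closure $P$.

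Let $R$ be a residue of $P$ and $o=\pi_R\e$. Let $\Phi_P$ be defined like $\Phi$, for the $n$-th triangle, with $d_P$ in the place of $d$. The function $\Phi-\Phi_P$ is constant on $R$, and $\Phi_P=\Phi_P\circ\pi_R$. So the minimality of $\e$ gives
\begin{equation}\label{eq:min}
\Phi_P(\e)\leq\Phi_P(w)+3d(\e,o)\qquad\text{for all $w\in G$ and all $n$.}
\end{equation}

Suppose first that $P$ is affine. As $t_1\in Z_n$ eventually, $P$ is then not large. Let $\Pi$ be half of the $d_P$-perimeter of the triangle, that is, the number of mirrors of $P$ which separate two of the vertices. An endpoint $w$ of a $d_P$-shortest side has $\Phi_P(w)\leq\Pi+K_0$. On the other hand $\Phi_P(\e)\geq\Pi+\#(Z_n\cap P)$. This contradicts \eqref{eq:min} for large $n$.

Suppose now that $P$ is not affine. We claim that $E=(Z'\cap P)\setminus Z$ is finite. A mirror of $E$ lies below no $t_k$, and above only finitely many. So it crosses almost all $t_k$. If $E$ were infinite it would contain a chain $Y$ of $2\nu+2$ mirrors. A sufficiently late and long segment $X$ of the chain $(t_k)$ would cross all of $Y$ and satisfy $\Pc(X^\circ)=\Pc(X)=P$. By (F3), $P$ would commute with $Y\subset P$. But the members of $Y$ do not commute with each other. This proves the claim.

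Fix $k>4\,\#E+3d(\e,o)$. Since $d_P(\e,x_n)\to\infty$, some chamber $w$ at distance $k$ from $o$ lies on a geodesic from $o$ to $\pi_Rx_n$ for infinitely many $n$. Then $T(o,w)\subset Z'\cap P$. For large $n$, all but at most $\#E$ of these $k$ mirrors lie in $Z_n$. Crossing a mirror of $Z_n\cap P$ lowers $\Phi_P$ by at least one, and crossing any mirror raises it by at most three. So $\Phi_P(w)\leq\Phi_P(\e)-k+4\,\#E$, again contradicting \eqref{eq:min}. This proves the first assertion.

Finally let $A=gG_Ig^{-1}$ be large. The set $gG_{I\cup I^\perp}$ is a union of residues of $A$. A mirror separating it from $c_0$ neither lies in $A$ nor commutes with $A$. By Lemma~\ref{lem:comm} it belongs to no large subgroup, and by Lemma~\ref{lem:aff}(b) it has at most one vertex on the side of $c_0$. So it is bad for $c_0$, and there are at most $K_1$ such mirrors.
\end{proof}

Put $K_2=(2D+1)K_1$ and $K=K_0+K_2+D\Lambda$. An affine subgroup is \emph{near} a chamber $m$ if it has a residue within distance $K$ of $m$. Only boundedly many affine subgroups are near a given chamber. We call $m$ a \emph{corner} of the pair $(p,q)$ if
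\begin{itemize}
\item[(C1)] at most $K$ mirrors separate $m$ from both $p$ and $q$, and
\item[(C2)] $\min\{d_A(p,m),d_A(m,q)\}\leq K$ for every affine subgroup $A$.
\end{itemize}

Given a triangle, fix a minimiser $c_0$ and let $\cA$ be the family of large subgroups. Let $v=(v_A)_{A\in\cA}$ be a choice of vertices. Since $A$ acts simply transitively on each of its residues, there is a unique $g_A\in A$ with $d_A(g_Ac_0,v_A)=0$. We put $c(v)=\big(\prod_{A\in\cA}g_A\big)c_0$.

\begin{prop}\label{prop:centre}
Every $A\in\cA$ is near $c(v)$, and $d_A(c(v),v_A)=0$. If $p,q$ are two of the three vertices and all $v_A$ belong to $\{p,q\}$, then $c(v)$ is a corner of $(p,q)$.
\end{prop}
\begin{proof}
Lemmas \ref{lem:move}, \ref{lem:comm} and \ref{lem:centre} give the first assertion. They also show that at most $K_2$ mirrors are bad for $c(v)$. A mirror which separates $c(v)$ from $p$ and $q$ lies in no large subgroup, by the first assertion. So it is bad, and (C1) follows.

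For large $A$ condition (C2) is clear. If $A$ is not large, then some side has $d_A$-length less than $K_0$, and one of its endpoints is $p$ or $q$. At most $D\Lambda$ mirrors of $A$ lie in large subgroups, so at most $K_2+D\Lambda$ mirrors of $A$ separate $c(v)$ from both endpoints of this side. Hence both endpoints are within $d_A$-distance $K$ of $c(v)$.
\end{proof}

\section{Weights on the Corners}
In this section we fix two chambers $p,q$ and write $<$ for $<_p$. We enumerate the chains
\[T_i\cap T(p,q)=\{t_{i,1}<\ldots<t_{i,n_i}\},\qquad i=1,\ldots,\Lambda .\]
The \emph{coordinates} of a corner $m$ are the numbers $m_i=\#(T_i\cap T(p,q)\cap T(p,m))$. Thus $t_{i,a}$ separates $p$ from $m$ exactly if $a\leq m_i$. By (C1),
\begin{equation}\label{eq:coord}
0\leq d(p,m)-\sum_i m_i\leq K,
\end{equation}
and corners with the same coordinates are at distance at most $2K$.

For $1\leq a\leq n_i$ put
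\[\varphi_{ij}(a)=\#\{b: t_{j,b}<t_{i,a}\},\qquad \psi_{ij}(a)=n_j-\#\{b:t_{j,b}>t_{i,a}\}.\]
These functions are non-decreasing, and we extend them in some fixed way to non-decreasing maps $\ZZ\to\ZZ$. Let
\[M=2K+(4\nu+4)[G:\Gamma].\]
Given a corner $m$, we draw an arrow $i\to j$ if
\[m_j=\chi(m_i+s)+s'\quad\text{for some }\chi\in\{\varphi_{ij},\psi_{ij}\}\text{ and integers }|s|,|s'|\leq M .\]
An index $i$ is \emph{free} if $M\leq m_i\leq n_i-M$. A set $J$ of indices \emph{controls} $m$ if every free index can be reached from $J$ by a possibly empty sequence of arrows.

Suppose that $J$ controls $m$. Then each free coordinate is obtained from some $m_j$, $j\in J$, by composing at most $\Lambda$ of the maps above. Each other coordinate is within $M$ of $0$ or $n_i$. Hence for every $J$ there is a set $\cF_J$ of boundedly many maps $F:\ZZ^J\to\ZZ^\Lambda$, depending only on $p,q$ and $J$, with the following properties:
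\begin{itemize}
\item the components of $F$ are non-decreasing in each variable, and $F_j(a)=a_j$ for $j\in J$;
\item if $J$ controls $m$, then $(m_1,\ldots,m_\Lambda)=F((m_j)_{j\in J})$ for some $F\in\cF_J$.
\end{itemize}

A mirror which lies between two mirrors cutting a residue also cuts it. So for an affine subgroup $A$ the set $\{b:t_{j,b}\in A\}$ is an interval. If it has at least two elements we call it a \emph{run} of index $j$. Let $\rho_j(a)$ be the largest cardinality of a run of index $j$ with an endpoint within $M$ of $a$, and let $\rho_j(a)=1$ if there is no such run. For every interval $I\subset\ZZ$ and every integer $\mu\geq1$,
\begin{equation}\label{eq:runs}
\sum_{a\in I}\min\{\mu,\rho_j(a)\}\lesssim \#I+\mu .
\end{equation}
Indeed, a run is used for boundedly many $a$. If it is used and has $\rho$ elements, then at least $\min\{\mu,\rho\}$ of them lie within $M+\mu$ of $I$. By Lemma~\ref{lem:aff}(a), distinct runs share at most one element, so each integer lies in at most two runs.

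Put $C_0=(2\nu+2)\Lambda$.

\begin{lem}\label{lem:control}
Let $m$ be a corner of $(p,q)$. There are pairwise commuting parabolic subgroups $V_1,\ldots,V_k$, with $k\geq0$, which are infinite, indecomposable and not affine, and indices $j_1,\ldots,j_k$, such that $\{j_1,\ldots,j_k\}$ controls $m$ and
\[d_A(p,q)\leq C_0\,\rho_{j_l}(m_{j_l})\]
for every affine subgroup $A$ near $m$ which does not commute with $V_l$.
\end{lem}
\begin{proof}
For a free index $i$ let $X_i=\{t_{i,a}:m_i-M<a\leq m_i+M\}$. The chain $X_i^\circ$ contains more than $K$ mirrors of $T(p,m)$ and more than $K$ mirrors of $T(m,q)$. By (C2), neither $\Pc(X_i^\circ)$ nor $\Pc(X_i)$ is affine.

Let $i\neq j$ be free, and suppose that a mirror of $X_i$ lies below a mirror of $X_j$. If $t_{i,m_i+1}<t_{j,m_j+M}$, then
\[m_j\leq\psi_{ij}(m_i+1)<m_j+M,\]
where the first inequality holds because $T(p,m)$ is downward closed. So $i\to j$. Otherwise $m_i-M<\varphi_{ji}(m_j+M)\leq m_i$, and $j\to i$.

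Take a minimal set $I$ of free indices which controls $m$. There are no arrows between distinct members of $I$. So for $i\neq j$ in $I$ every mirror of $X_i$ crosses every mirror of $X_j$. By (F3) the groups $\Pc(X_i^\circ)$, $i\in I$, commute pairwise. These are the groups $V_l$.

Fix $i\in I$ and put $V=\Pc(X_i^\circ)$. It remains to find an index $j$, with $j=i$ or $j\to i$, for which the inequality of the lemma holds. If every $A$ near $m$ which does not commute with $V$ has $d_A(p,q)\leq C_0$, we take $j=i$. Otherwise choose such an $A$ with $d_A(p,q)$ maximal, and choose $j$ such that the run of $A$ of index $j$ has at least $d_A(p,q)/\Lambda\geq2\nu+2$ elements.

Say that $t'\in T(p,q)$ lies \emph{between} $m$ and $t$ if either $t'<t$ and $t'\notin T(p,m)$, or $t'>t$ and $t'\in T(p,m)$. We claim that the $2\nu+2$ mirrors at one end of the run form a chain $Y$ such that, for each $t\in Y$, fewer than $M$ mirrors lie between $m$ and $t$.

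The claim is symmetric in $p$ and $q$, so by (C2) we may assume $d_A(p,m)\leq K$ while proving it. We take the first $2\nu+2$ mirrors of the run. A mirror between $m$ and $t$ which is not in $A$ separates $m$ from every residue of $A$, so there are at most $K$ of these. At most $K$ mirrors of $A$ lie in $T(p,m)$. It remains to count the mirrors of $A$ below $t$. The mirrors of $A$ parallel to $t$ form a sequence $(s_a)_{a\in\ZZ}$ of equidistant hyperplanes with $s_0=t$, and we may assume that those below $t$ are $s_{-1},\ldots,s_{-a_0}$. Conjugation by $(s_1s_0)^{[G:\Gamma]}\in\Gamma$ shifts the sequence by $2[G:\Gamma]$. So every $2[G:\Gamma]$-th of the mirrors below $t$ belongs to the run. At most $2\nu+1$ members of the run precede $t$, whence $a_0<(4\nu+4)[G:\Gamma]$. This proves the claim.

Applied to the chain of index $j$, the claim gives $|b-m_j|\leq M$ for all $t_{j,b}\in Y$. Hence $\rho_j(m_j)\geq d_A(p,q)/\Lambda$, which implies the required inequality.

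Suppose finally that $j\neq i$. Since $\Pc(Y)=A$ does not commute with $V$, and $\Pc(X_i)$ is not affine, (F3) shows that some $t_{j,b}\in Y$ is comparable with some $t_{i,a}\in X_i$. If $t_{i,a}<t_{j,b}$, the claim gives
\[m_i-M<a\leq\varphi_{ji}(b)\leq m_i+M.\]
If $t_{i,a}>t_{j,b}$, it gives $m_i-M\leq\psi_{ji}(b)<a\leq m_i+M$. In both cases $j\to i$.
\end{proof}

Let $r\geq1$ be an integer. By a \emph{scale} we mean one of the numbers $\mu=1,2,4,\ldots$ with $\mu\leq r$.

\begin{prop}\label{prop:weights}
Assume $D\geq3$. There are numbers $w_{p,q}(m,\mu)\geq0$, invariant under simultaneous left translation of $p,q,m$, with the following properties.
\begin{itemize}
\item[(W1)] $\sum_{m,\mu}w_{p,q}(m,\mu)\lesssim1$.
\item[(W2)] For every scale $\mu$ and every interval $I$ of $\mu$ integers,
\[\sum_{m\,:\,d(p,m)\in I}w_{p,q}(m,\mu)\lesssim\mu/r.\]
\item[(W3)] Let $m$ be a corner of $(p,q)$ with $d(p,m)\leq r$. Let $\cA$ be a family of pairwise commuting affine subgroups near $m$, each with $d_A(p,q)\geq1$. If $\mu=1$, or if $\mu\leq d_A(p,q)$ for some $A\in\cA$, then
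\[w_{p,q}(m,\mu)^3\gtrsim r^{-D}\prod_{A\in\cA}\min\{\mu,d_A(p,q)\}^{\delta(A)}.\]
\end{itemize}
\end{prop}
\begin{proof}
The three properties are invariant under translation, so it suffices to construct the weights for one pair $(p,q)$ in each $G$-orbit. For a set $J$ of indices and $a\in\{0,\ldots,r\}^J$ put
\[
\omega(J,a,\mu)=\theta\prod_{j\in J}\frac{\min\{\mu,\rho_j(a_j)\}}{r},\qquad
\theta=\begin{cases}\mu/r&\text{if }J=\emptyset,\\ 1&\text{if }\mu\leq C_0\rho_j(a_j)\text{ for some }j\in J,\\ (\mu/r)^{1/3}&\text{otherwise.}\end{cases}
\]
For a corner $m$ let $w_{p,q}(m,\mu)$ be the sum of $\omega(J,a,\mu)$ over all triples $(J,F,a)$ with $F\in\cF_J$ and $F(a)=(m_1,\ldots,m_\Lambda)$. For other chambers let it be zero. There are boundedly many pairs $(J,F)$, and each triple contributes to boundedly many corners. So in proving (W1) and (W2) we may fix $J$ and $F$.

By \eqref{eq:runs}, the sum of $\min\{r,\rho_j(a_j)\}/r$ over $0\leq a_j\leq r$ is bounded. Since $\sum_\mu(\mu/r)^{1/3}$ is bounded too, the terms from the first and third case in the definition of $\theta$ have a bounded total. In the second case fix an index $j$ with $\mu\leq C_0\rho_j(a_j)$. The sum of $\min\{\mu,\rho_j(a_j)\}$ over these scales is at most $2C_0\min\{r,\rho_j(a_j)\}$. In the other factors replace $\mu$ by $r$, and then sum over $a$. This proves (W1).

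For $J=\emptyset$ property (W2) is clear. Otherwise pick $j\in J$ and fix the other variables. The sum $\sum_iF_i(a)$ increases by at least one when $a_j$ increases by one. By \eqref{eq:coord}, the condition $d(p,m)\in I$ confines $a_j$ to an interval of at most $\mu+K$ integers. By \eqref{eq:runs} the sum over $a_j$ contributes a factor $\lesssim\mu/r$, and the sums over the other variables are bounded.

For (W3) take the groups and indices of Lemma~\ref{lem:control}. We use the term with $J=\{j_1,\ldots,j_k\}$ and $a_j=m_j$. Put
\[L_A=\min\{\mu,d_A(p,q)\},\qquad L_l=\min\{\mu,C_0\rho_{j_l}(m_{j_l})\}.\]
If $k=0$, then $w_{p,q}(m,\mu)^3\geq(\mu/r)^3\geq(\mu/r)^D$, which suffices by \eqref{eq:D}. Let $k\geq1$. All factors of $\omega$ are at most one, so even if some indices $j_l$ coincide we have
\[w_{p,q}(m,\mu)\gtrsim\theta\prod_{l=1}^k\frac{L_l}r .\]
If $A$ does not commute with $V_l$, then $L_A\leq L_l$. Hence, for each real $s\in(1,r)$, the groups $V_l$ with $L_l<s$ together with the groups $A\in\cA$ with $L_A>s$ commute pairwise. By \eqref{eq:D},
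\begin{equation}\label{eq:layer}
3\,\#\{l:L_l<s\}+\sum_{A\,:\,L_A>s}\delta(A)\leq D .
\end{equation}
Integrating with respect to $ds/s$ we obtain
\[\prod_l(r/L_l)^3\prod_AL_A^{\delta(A)}\leq r^D.\]
This is (W3) if $\theta=1$. Otherwise $C_0\rho_{j_l}(m_{j_l})<\mu$ for all $l$. Then $\mu>1$, so some $A\in\cA$ has $d_A(p,q)\geq\mu$, and this $A$ commutes with all $V_l$. For $s>\mu$ it is not yet counted in \eqref{eq:layer}, so that \eqref{eq:layer} holds there with $D-1$ in the place of $D$. The integration now gains a factor $r/\mu=\theta^{-3}$, as required.
\end{proof}

\section{The Sharp Haagerup Inequality}
\begin{thm}\label{thm:upper}
Let $(G,S)$ be a Coxeter system with $S$ finite and $G$ infinite. If $f$ is supported on elements of length $n$, then
\[\|\lambda(f)\|\lesssim(n+1)^{\frac{D-1}2}\|f\|_2 .\]
\end{thm}

If $D<3$, then all indecomposable factors of $G$ are finite or affine. By Lemma~\ref{lem:aff}(c), applied to each affine factor, the number of elements of length $n$ is $\lesssim(n+1)^{D-1}$. The theorem then follows from $\|\lambda(f)\|\leq\|f\|_1$ and the Cauchy--Schwarz inequality. So we assume $D\geq3$, and use Proposition~\ref{prop:weights} with $r=(D+1)(n+2K)$.

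The centre of a triangle will be a corner of one side only. For the other two sides we have to spread the weights over nearby affine subgroups. Writing $L_A^{pq}=\min\{\mu,d_A(p,q)\}$, we define
\[
w'_{p,q}(c,\mu)=\sum w_{p,q}(m,\mu)\prod_{A\in\cB}\Big(d_A(m,u_Am)\,(L^{pq}_A)^2\Big)^{-\delta(A)/3}.
\]
The sum extends over all chambers $m$, all (possibly empty) families $\cB$ of pairwise commuting affine subgroups near $m$, and all $u_A\in A$, $A\in\cB$, such that
\[1\leq d_A(m,u_Am)\leq2L_A^{pq}\qquad\text{and}\qquad c=\Big(\prod_{A\in\cB}u_A\Big)m.\]
Let $w''_{p,q}(c,\mu)$ be the part of this sum in which $\mu=1$, or $d_A(m,u_Am)\geq\mu$ for some $A\in\cB$.

\begin{lem}\label{lem:spread}
We have $\sum_{c,\mu}w'_{p,q}(c,\mu)\lesssim1$. With $C_1=2D(K+1)$ we have, for every scale $\mu$ and every integer $k$,
\[\sum_{c\,:\,d(p,c)=k}w''_{p,q}(c,\mu)\lesssim\frac1\mu\sum_{m\,:\,|d(p,m)-k|\leq C_1\mu}w_{p,q}(m,\mu).\]
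\end{lem}
\begin{proof}
For given $m$ there are boundedly many families $\cB$. By Lemma~\ref{lem:aff}(c) and a dyadic decomposition, the sum over $u_A$ of the factor belonging to $A$ is bounded. So the first estimate follows from (W1).

By Lemma~\ref{lem:move} every term has $d(m,c)\leq C_1\mu$. For $\mu=1$ this proves the second estimate. For $\mu>1$ fix $m$, $\cB$, the member $A$ with $d_A(m,u_Am)\geq\mu$, and all $u_{A'}$ with $A'\neq A$. The factor belonging to $A$ is $\lesssim\mu^{-\delta(A)}$, because $2L_A^{pq}\geq\mu$. By Lemma~\ref{lem:move}, the difference $d(p,c)-d_A(p,u_Am)$ varies by at most $4K$ as $u_A$ varies. Thus Lemma~\ref{lem:aff}(c) leaves $\lesssim\mu^{\delta(A)-1}$ choices of $u_A$ with $d(p,c)=k$. Summing over the remaining data gives the assertion.
\end{proof}

\begin{lem}\label{lem:product}
For every triangle $(x,y,z)$ with $d(x,y)=n$ there are a corner $c$ of $(x,y)$, a scale $\mu$, and an ordering $(p_0,p_1)$ of the vertices $x,y$ such that
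\[w_{x,y}(c,\mu)\,w''_{p_0,z}(c,\mu)\,w'_{p_1,z}(c,\mu)\gtrsim r^{-D}.\]
\end{lem}
\begin{proof}
Let $\cA$ be the family of large subgroups. For each $A\in\cA$ choose a side of $d_A$-length $\sigma_A$, and an endpoint $v_A\in\{x,y\}$ of it. By Proposition~\ref{prop:centre}, $c=c(v)$ is a corner of $(x,y)$. If $\cA$ is empty, take $\mu=1$ and $p_0=x$. Otherwise choose $A_0\in\cA$ with $\sigma_{A_0}$ maximal. Let $\mu$ be the scale with $\mu\leq\sigma_{A_0}<2\mu$, and let $p_1=v_{A_0}$.

For $p\in\{x,y\}$ put $\cA_p=\{A\in\cA:v_A\neq p\}$. These two families partition $\cA$. Modify $v$ by replacing $v_A$, for each $A\in\cA_p$, by the other endpoint of the chosen side. All vertices of the modified choice lie in $\{p,z\}$, so Proposition~\ref{prop:centre} yields a corner $m^p$ of $(p,z)$. By construction,
\[c=\Big(\prod_{A\in\cA_p}u_A\Big)m^p,\qquad u_A\in A,\qquad d_A(m^p,u_Am^p)=\sigma_A\leq2L_A^{pz}.\]
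This is one of the terms of $w'_{p,z}(c,\mu)$, and for $p=p_0$ it is a term of $w''_{p,z}(c,\mu)$.

We have $d(p,c)\leq n+K$ and $d(c,m^p)\leq D(n+2K)$. So (W3) applies, with the family $\cA$, to all three sides:
\[w_{x,y}(c,\mu)\,w_{x,z}(m^x,\mu)\,w_{y,z}(m^y,\mu)\gtrsim r^{-D}\prod_{A\in\cA}\big(L_A^{xy}L_A^{xz}L_A^{yz}\big)^{\delta(A)/3}.\]
Let $A\in\cA_p$. The chosen side is not $(p,z)$, because it contains $v_A$. As it is a shortest side, the triangle inequality shows that the third side has $d_A$-length at least $\frac12d_A(p,z)$. Together with $\sigma_A<2\mu$ this gives
\[L_A^{xy}L_A^{xz}L_A^{yz}\geq\tfrac14\,\sigma_A\,(L_A^{pz})^2 .\]
This compensates, up to a constant, the factor belonging to $A$ in the term above.
\end{proof}

\begin{proof}[Proof of the theorem]
Let $f,g,h$ be non-negative, finitely supported and of $l^2$-norm one, with $f$ supported on elements of length $n$. We have to show $\langle f\ast g,h\rangle\lesssim r^{(D-1)/2}$. Now
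\[\langle f\ast g,h\rangle=\sum f(x^{-1}y)\,g(y^{-1}z)\,h(x^{-1}z),\]
where $(x,y,z)$ runs through representatives of the $G$-orbits of triangles with $d(x,y)=n$. Apply Lemma~\ref{lem:product} to each representative, and translate it so that $c=\e$.

By (C1) the number $n'=\la x+\la y$ lies between $n$ and $n+2K$. We split the sum into boundedly many parts, according to $n'$ and to the ordering $(p_0,p_1)$. We treat a part with $p_0=y$; for $p_0=x$ the roles of the last two quantities below are exchanged. For a scale $\mu$ and an integer $k$ define non-negative numbers by
\begin{align*}
\alpha(\mu,k)^2&=\sum_{x,y\,:\,\la x=k}f(x^{-1}y)^2\,w_{x,y}(\e,\mu),\\
\beta(\mu,k)^2&=\sum_{y,z\,:\,\la y=n'-k}g(y^{-1}z)^2\,w''_{y,z}(\e,\mu),\\
\gamma(\mu,k)^2&=\sum_{x,z\,:\,\la x=k}h(x^{-1}z)^2\,w'_{x,z}(\e,\mu).
\end{align*}
Sort the triangles by $\mu$ and $k=\la x$, and insert the square roots of the three weights by means of Lemma~\ref{lem:product}. The trace of a product of three matrices is at most the product of their Hilbert--Schmidt norms. So our part of the sum is
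\[\lesssim r^{D/2}\sum_{\mu,k}\alpha(\mu,k)\beta(\mu,k)\gamma(\mu,k).\]

By translation invariance,
\[\alpha(\mu,k)^2=\sum_{u\in G}f(u)^2\sum_{c\,:\,\la c=k}w_{\e,u}(c,\mu),\]
and similarly for $\beta$ and $\gamma$. For each $\mu$ partition $\ZZ$ into intervals $I$ of $\mu$ integers. Then (W1), (W2) and Lemma~\ref{lem:spread} give
\[\sum_{k\in I}\alpha(\mu,k)^2\lesssim\frac\mu r,\qquad\sum_{\mu,I}\mu\max_{k\in I}\beta(\mu,k)^2\lesssim1,\qquad\sum_{\mu,k}\gamma(\mu,k)^2\lesssim1 .\]
For the middle estimate note that, for given $\mu$, a chamber $m$ in Lemma~\ref{lem:spread} contributes to boundedly many intervals $I$. Two applications of the Cauchy--Schwarz inequality now yield
\[\sum_{\mu,k}\alpha\beta\gamma\lesssim\sum_{\mu,I}\Big(\frac\mu r\Big)^{1/2}\max_{k\in I}\beta(\mu,k)\Big(\sum_{k\in I}\gamma(\mu,k)^2\Big)^{1/2}\lesssim r^{-1/2}.\qedhere\]
\end{proof}

\section{Free Subgroups and Optimality}
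Let $s(n)$ and $b(n)$ be the maxima of $\|\lambda(f)\|/\|f\|_2$ over the non-zero functions supported on elements of length $n$, respectively of length at most $n$.

An infinite, non-affine, indecomposable Coxeter group contains the free group $F_2$, see \cite{H87}. An affine subgroup $A$ contains $\ZZ^{\delta(A)}$. Hence $G$ has a subgroup
\[H\cong F_2^{\,i}\times\ZZ^j,\qquad 3i+j=D .\]
On $F_2$ the Harish-Chandra function $g\mapsto(1+|g|/2)\,3^{-|g|/2}$ defines a state of the reduced $C^{\ast}$-algebra \cite{FP}, and on $\ZZ$ so does the constant function $1$. The sums of their squares over the ball of radius $n$ are $\asymp(n+1)^3$ and $\asymp n+1$, respectively. Let $\Xi$ be the product of these functions on $H$, extended by zero to $G$. It defines a state of $C^{\ast}_r(G)$. On $H$ the length $\mathbf l$ is at most a multiple of the word-length of $H$. So, for finitely supported $f$,
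\begin{equation}\label{eq:xi}
\Big|\sum_gf(g)\Xi(g)\Big|\leq\|\lambda(f)\|,\qquad\text{and}\qquad\sum_{\la g\leq n}\Xi(g)^2\gtrsim(n+1)^D .
\end{equation}

\begin{thm}\label{thm:lower}
For every Coxeter system with $S$ finite and $G$ infinite, and for all $n\geq0$,
\[s(n)\asymp(n+1)^{\frac{D-1}2},\qquad b(n)\asymp(n+1)^{\frac D2}.\]
\end{thm}
\begin{proof}
Taking for $f$ in \eqref{eq:xi} the restriction of $\Xi$ to a ball, and then using the Cauchy--Schwarz inequality, we get
\[(n+1)^D\lesssim b(n)^2\leq\sum_{k\leq n}s(k)^2.\]
In view of Theorem~\ref{thm:upper} it remains to show that $s(k)\lesssim s(n)$ for $k\leq n$.

By (F2) the set $T^{\min}$ of mirrors which are minimal for $<_{\e}$ is finite. Sort the elements $g$ of length $k$ into boundedly many classes according to $T(\e,g)\cap T^{\min}$. We have $\la{ug}=\la u+\la g$ exactly if the downward closed set $T(\e,u^{-1})\cap T(\e,g)$ is empty. For given $u$ this depends only on the class of $g$. In an infinite Coxeter group every reduced word can be prolonged. So for each class there is an element $u$ which translates the whole class into the set of elements of length $n$. Translation changes neither $\|\lambda(f)\|$ nor $\|f\|_2$, and the assertion follows by splitting $f$ according to the classes.
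\end{proof}

\begin{cor}
Inequality \eqref{eq:fendler} holds with a real number $\Lambda'$ in the place of $\Lambda$ if and only if $\Lambda'\geq(D-1)/3$. In particular it holds with $\Lambda'=\operatorname{vcd}G$.
\end{cor}
\begin{proof}
The first assertion is contained in the theorem. Since $H$ contains $\ZZ^{i+j}$, we have $D\leq3(i+j)\leq3\operatorname{vcd}G$.
\end{proof}

For a direct product of $k$ copies of $\ZZ_2\ast\ZZ_2\ast\ZZ_2$ the least admissible integer is $k=\operatorname{vcd}G$. For the example in the introduction it is $1$, although that group contains $\ZZ^2$.

\section{Simplicity with Optimal Averaging}
In this section all indecomposable factors of $G$ are infinite and non-affine. The bilinear form may be degenerate. For $n,N\geq1$ put
\[a(n,N)=\inf_{v_1,\ldots,v_N\in G}\ \sup_f\Big\|\frac1N\sum_{j=1}^N\lambda(v_j)\lambda(f)\lambda(v_j)^{\ast}-f(\e)\Big\|,\]
where $f$ is supported on elements of length at most $n$ and $\|f\|_2\leq1$.

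\begin{thm}\label{thm:av}
We have
\[a(n,N)\asymp N^{-1/2}+n^{D/2}N^{-1}.\]
Thus, for $0<\varepsilon\leq1$, the least number of conjugates which achieves the accuracy $\varepsilon$ is of order $\varepsilon^{-2}+\varepsilon^{-1}n^{D/2}$. In particular $C^{\ast}_r(G)$ is simple and has a unique normalised trace.
\end{thm}

We first record a form of Powers' combinatorial property, which follows from known results.

\begin{lem}\label{lem:powers}
Let $k$ be the number of indecomposable factors of $G$. For every finite set $F\subset G\setminus\{\e\}$ and every $N$ there are $v_1,\ldots,v_N\in G$ and $Y_1,\ldots,Y_N\subset G$ such that no element lies in more than $k$ of the sets $Y_j$, and
\[v_jhv_j^{-1}(G\setminus Y_j)\subset Y_j\qquad\text{for all }h\in F\text{ and all }j.\]
\end{lem}
\begin{proof}
Let first $k=1$. The group $G$ contains a rank one isometry of its Davis complex \cite{CF} and is not virtually cyclic. So it is acylindrically hyperbolic \cite{Si}, \cite{Os}. It has no non-trivial finite normal subgroup, because the parabolic closure of such a subgroup would be finite, normal and parabolic, and hence a direct factor. By \cite[Proposition 4.1]{AD}, a non-elementary cobounded acylindrical action of such a group on a hyperbolic space is minimal and topologically free on the boundary $\Omega$.

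So there is a non-empty open set $O\subset\Omega$ with $hO\cap O=\emptyset$ for all $h\in F$. Choose disjoint non-empty open sets $O_1,\ldots,O_N$. By minimality some loxodromic element $g_0$ has its repelling point in $O$, and some $g_j\in G$ carries its attracting point into $O_j$. For large $l$ the element $v_j=g_jg_0^l$ maps $\Omega\setminus O$ into $O_j$. Fix $\xi\in\Omega$ and put $Y_j=\{g:g\xi\in O_j\}$.

In general, apply this in each factor to the non-trivial components of the elements of $F$. Let $v_j$ be the product of the elements so obtained. Let $Y_j$ consist of those $g$ which have at least one component in the $j$-th set of the corresponding factor.
\end{proof}

\begin{proof}[Proof of the theorem]
For the upper bound we combine Theorem~\ref{thm:lower} with Powers' argument, arranged as in Voiculescu's inequality for sums of free variables \cite{Vo}. Apply the lemma to the set $F$ of non-trivial elements of length at most $2n$. Let $P_j$ be the projection onto $l^2(Y_j)$ and $Q_j=1-P_j$, so that $\sum_jP_j\leq k$. We may assume $f(\e)=0$. Put $x_j=\lambda(v_j)\lambda(f)\lambda(v_j)^{\ast}$. The lemma gives
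\[Q_jx_jQ_j=0,\qquad Q_jx_j^{\ast}x_jQ_j=Q_jx_jx_j^{\ast}Q_j=\|f\|_2^2\,Q_j .\]
Hence, for unit vectors $\xi$ and $\eta$,
\begin{align*}
\sum_j|\langle x_j\xi,\eta\rangle|&\leq\sum_j\Big(\|\lambda(f)\|\,\|P_j\xi\|\,\|P_j\eta\|+\|P_j\xi\|+\|P_j\eta\|\Big)\\
&\leq k\,b(n)+2\sqrt{kN}.
\end{align*}
Since $b(n)\lesssim n^{D/2}$, the upper bound follows.

Now let $v_1,\ldots,v_N$ be arbitrary. If $f$ is the point mass at a generator, then the average is a probability measure on at most $N$ points, so its norm is at least $N^{-1/2}$. Next take $f\geq0$ with $\|f\|_2=1$ and $\|\lambda(f)\|=b(n)$. The operator norm is monotone on non-negative functions, so keeping just one of the $N$ terms gives $a(n,N)\geq(b(n)-1)/N$. Together with Theorem~\ref{thm:lower} these two estimates give the lower bound.

By density, every element of $C^{\ast}_r(G)$ has averages of conjugates arbitrarily close to its trace. So there is only one normalised trace. A non-zero ideal contains an element of trace one, and hence an invertible element.
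\end{proof}

Finally we determine the Sobolev spaces to which the simplicity theorem descends. For $s\geq0$ let $H^s(G)$ be the space of functions with $\|f\|_{(s)}=\|(1+\mathbf l)^sf\|_2<\infty$. The spectral radius argument below is the usual one for rapid decay, compare \cite{La}. In it the constants may depend on the exponents.

\begin{cor}
The space $H^s(G)$ is closed under convolution if and only if $s>D/2$. In that case it has no non-trivial two-sided ideals, closed or not, and it has a unique tracial state.
\end{cor}
\begin{proof}
If $H^s(G)$ is an algebra, then its product is bounded, by the closed graph and uniform boundedness theorems. From $\|\lambda(f)\|=\lim_n\|(f^{\ast}\ast f)^{\ast n}\|_2^{1/2n}$ we get $\|\lambda(f)\|\lesssim\|f\|_{(s)}$. The first part of \eqref{eq:xi} then gives $\sum_g\Xi(g)^2(1+\la g)^{-2s}<\infty$. So $\sum_{\la g\leq n}\Xi(g)^2=o(n^{2s})$, and the second part forces $s>D/2$.

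Conversely let $D/2<t<s$. Theorem~\ref{thm:upper} and the Cauchy--Schwarz inequality give $\|\lambda(f)\|\lesssim\|f\|_{(t)}$. By the subadditivity of the length,
\[\|f\ast g\|_{(s)}\lesssim\|f\|_{(s)}\|g\|_{(t)}+\|f\|_{(t)}\|g\|_{(s)}.\]
Thus $H^s(G)$ is a Banach $\ast$-algebra for an equivalent norm. By H\"older's inequality,
\[\|f^{\ast2n}\|_{(s)}\lesssim\|f^{\ast n}\|_{(s)}^{1+t/s}\,\|f^{\ast n}\|_2^{1-t/s}.\]
Taking $n$-th roots shows that the spectral radius of $f$ in $H^s(G)$ is at most $\|\lambda(f)\|$.

A non-zero ideal contains a function with value $1$ at $\e$. By Theorem~\ref{thm:av} it contains an $f$ with $\|\lambda(f)-1\|<1$, and this $f$ is invertible in $H^s(G)$. The bound on the spectral radius also shows that every state of $H^s(G)$ extends to $C^{\ast}_r(G)$. So the tracial state is unique.
\end{proof}

\end{document}
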